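\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\W}{\mathcal{W}_2}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}

\title{The iteration complexity of SDE-based score-based generative models\\ beyond log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Euler--Maruyama (EM) scheme and its exponential-integrator form, DDPM, are the basic samplers of score-based generative models. Their worst-case iteration complexity in total variation was known to lie between $\sqrt d/\epsilon$ and $d/\epsilon$. We determine it up to logarithmic factors. If the Hessians of the noised log-densities lie between $-O(1)$ and $L$, with $1\le L\le d$, it is $\tilde\Theta(\sqrt{dL}/\epsilon)$. In particular the rate $d/\epsilon$ cannot be improved for general targets, even with exact scores. In $\W$-distance the error can remain of order $h^{1/2}$ until the step $h$ is exponentially small, so the exponential constant in first-order bounds under weak log-concavity is unavoidable. Finally, every sampler that uses the score as the drift of a noisy update, at the usual noise rate, needs $\tilde\Omega(d)$ evaluations for even constant accuracy. This holds for all schedules and includes the Poisson midpoint (PM) method.
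\end{abstract}

\section{Introduction}
Score-based generative models (SGMs) \cite{Ho,Song} produce samples by discretizing a time-reversed diffusion. Each step costs one or two evaluations of a learned score. The central question of their convergence theory is how many steps are needed in dimension $d$ for accuracy $\epsilon$.

\subsection{Related works on convergence guarantees of SGMs}
For general targets, $\tilde O(d/\epsilon^2)$ steps of DDPM suffice in total variation (TV) \cite{Benton,CDS}. Li and Yan \cite{LY} improved this to $\tilde O(d/\epsilon)$; see also \cite{JZ}. Jiao, Zhou and Li \cite{JZL} obtained $\tilde O(\min\{d,L\sqrt d\}/\epsilon)$ under a high-probability Lipschitz condition. Chen, Chewi, Daskalakis and Rakhlin \cite{CCDR} reached $\tilde O(d)$, and $\tilde O(\sqrt{dL})$ under such a condition, with a rejection sampler. The lower bounds we know for EM and DDPM themselves come from Gaussian targets and stop at $\sqrt d/\epsilon$ \cite{JZL,GNZ}. Xun and Price \cite{XP} proved that every sampler needs $\tilde\Omega(\sqrt d)$ evaluations when the score has adversarial errors; see \cite{CW,KW} for related results.

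\emph{Is the linear dependence on $d$ a feature of these samplers, or of their analysis?}

\textbf{Convergence in Wasserstein distance.} For $(\alpha,M)$-weakly log-concave targets, Zhang, Pang and Wang \cite{ZPW} improved on \cite{GSO} and obtained $\tilde O(\sqrt d/\epsilon)$ steps for EM and $\tilde O(\sqrt d/\epsilon^{2/3})$ steps for PM \cite{KN}. Their constants are exponential in $\alpha$, $M$ and a one-sided Lipschitz constant, and they pose a polynomial dependence as an open problem.

\emph{Can these $\W$ rates hold with polynomial constants, and can midpoint corrections give sublinear complexity for general targets?}

\subsection{Contributions of this work}
\begin{itemize}
\item \textbf{Sharp complexity of EM and DDPM.} Theorems \ref{thm:up} and \ref{thm:low} give matching bounds $\tilde\Theta(\sqrt{dL}/\epsilon)$ for all $1\le L\le d$. The lower bound is the main result. To our knowledge it is the first for these schemes that exceeds $\sqrt d$.
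\item \textbf{The dependence on non-convexity.} In TV, first-order convergence holds with polynomial constants. In $\W$ it forces a constant $e^{\Omega(M)}$ (Corollary \ref{cor:weak}). For EM this answers the question of \cite{ZPW} in the negative.
\item \textbf{A linear barrier for noise-driven samplers.} EM with any schedule, Langevin correctors and PM all need $\tilde\Omega(d)$ exact score evaluations (Theorem \ref{thm:barrier}).
\end{itemize}

\begin{table}[h]
\centering\small
\caption{Iteration complexity, up to logarithmic factors.}
\begin{tabular}{llllll}
\toprule
& Algorithm & Metric & Upper bound & Lower bound & Setting\\
\midrule
\cite{LY} & DDPM & TV & $d/\epsilon$ & & general\\
\cite{JZL} & DDPM & TV, KL & $\min\{d,L\sqrt d\}/\epsilon$ & $\sqrt d/\epsilon$ & Lipschitz; Gaussian\\
\cite{ZPW} & EM & $\W$ & $e^{\mathrm{poly}(M)}\sqrt d/\epsilon$ & & weakly log-concave\\
\cite{XP} & any & TV, $\W$ & & $\sqrt d$ & inexact scores\\
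\midrule
This work & EM, DDPM & TV & $\sqrt{dL}/\epsilon$ & $\sqrt{dL}/\epsilon$ & $1\le L\le d$\\
This work & EM, DDPM & $\W$ & & $dL/\epsilon^2$ & $L,\ d/\epsilon^2\ge$ polylog\\
This work & noise-driven & TV, $\W$ & & $d$ & any schedule\\
\bottomrule
\end{tabular}
\end{table}

Section \ref{sec:pre} fixes the schemes, Section \ref{sec:main} states the results and Section \ref{sec:over} explains the ideas. All proofs are in the appendices.

\section{Preliminaries on SGMs}\label{sec:pre}
\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the Frobenius norm and $\gamma^d$ for the standard Gaussian law and its density. The law of $Y$ is $\mathcal L(Y)$. The letters $c,C$ denote positive absolute constants that may change from line to line. The notation $\tilde O,\tilde\Omega,\tilde\Theta$ hides powers of $\log(d/\epsilon)$.

\subsection{Score-based generative models}
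For a target $\mu$ on $\R^d$, let $p_t$ be the density of $e^{-t}X+\sqrt{1-e^{-2t}}\,Z$, where $X\sim\mu$ and $Z\sim\gamma^d$ are independent. Put
\[
\tilde p_t=p_t/\gamma^d,\qquad r_t=\nabla\log\tilde p_t=x+\nabla\log p_t,\qquad A_t=\nabla r_t .
\]
The reverse process
\begin{equation}\label{eq:rev}
\dd X_s=\big(-X_s+2r_{T-s}(X_s)\big)\dd s+\sqrt2\dd W_s,\qquad X_0\sim p_T,
\end{equation}
has $X_s\sim p_{T-s}$ and ends at $\mu$. A sampler uses an estimate $\tilde s_t$ of $r_t$. \emph{Exact scores} means $\tilde s_t=r_t$.

\subsection{Time discretization schemes}
Fix a grid $0=t_0<\dots<t_N=T$ with steps $h_n=t_{n+1}-t_n$. In Theorems \ref{thm:up} and \ref{thm:low}, $h=\max_nh_n\le1/10$. For $\theta\in\{1,2\}$, start from $Y_0\sim\gamma^d$ and solve
\begin{equation}\label{eq:scheme}
\dd Y_s=\big((\theta-1)Y_s+2\tilde s_{T-t_n}(Y_{t_n})-\theta Y_{t_n}\big)\dd s+\sqrt2\dd W_s,\qquad s\in[t_n,t_{n+1}].
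\end{equation}
The case $\theta=1$ is EM, as in \cite{ZPW}. The case $\theta=2$ is DDPM in the exponential-integrator form of \cite{Benton}. In both cases
\begin{equation}\label{eq:coef}
Y_{t_{n+1}}=a_nY_{t_n}+b_n\tilde s_{T-t_n}(Y_{t_n})+\sqrt{v_n}\,\xi_n,\qquad \xi_n\sim\gamma^d,
\end{equation}
where $(a_n,b_n,v_n)$ is $(1-h_n,2h_n,2h_n)$ or $(2-e^{h_n},2e^{h_n}-2,e^{2h_n}-1)$.

The PM method \cite{KN,ZPW} has a uniform step $h$ and $m$ substeps. Write $\hat b_s(x)=-x+2\tilde s_{T-s}(x)$ and $s_i=t_n+ih/m$. With independent Bernoulli$(1/m)$ variables $\zeta_i$, one step is
\begin{align*}
\tilde Y_i&=Y_{t_n}+(s_i-t_n)\hat b_{t_n}(Y_{t_n})+\sqrt2(W_{s_i}-W_{t_n}),\qquad 0\le i\le m,\\
Y_{t_{n+1}}&=\tilde Y_m+h\sum_{i<m}\zeta_i\big(\hat b_{s_i}(\tilde Y_i)-\hat b_{t_n}(Y_{t_n})\big).
\end{align*}

\section{Assumptions and main results}\label{sec:main}
\begin{assumption}[Hessian bounds]\label{ass:H}
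For some $\beta,L\ge1$, we have $\E_\mu|X|^2\le\beta d$ and $-\beta I\preceq\nabla^2\log p_t\preceq LI$ for all $t>0$.
\end{assumption}
Let $\mathcal P(d,L)$ be the class of such targets with $\beta=10^4$. The range $L\asymp d$ is that of general targets: any law on $[-1,1]^d$, smoothed by Gaussian noise of constant variance, satisfies the assumption with $\beta=O(1)$ and $L=O(d)$.

\begin{assumption}[Score estimation error]\label{ass:S}
$\sum_nh_n\,\E_{p_{T-t_n}}|\tilde s_{T-t_n}-r_{T-t_n}|^2\le T\epsilon_0^2$.
\end{assumption}

Following \cite{GSO,ZPW}, a density $e^{-V}$ is \emph{$(\alpha,M)$-weakly log-concave with one-sided Lipschitz constant $L_V$} if, for all $x,y$ and $\ell=|x-y|$,
\[
\alpha\ell^2-2\sqrt M\,\ell\tanh(\sqrt M\,\ell/2)\le\langle\nabla V(x)-\nabla V(y),x-y\rangle\le L_V\ell^2 .
\]
Let $\mathcal Q(d,M)$ be the class of such targets with $\alpha=1$, $L_V=10^4$ and $\E|X|^2\le10d$.

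\subsection{Main results for the Euler--Maruyama method and DDPM}
\begin{thm}[Upper bound]\label{thm:up}
Under Assumptions \ref{ass:H} and \ref{ass:S}, the scheme \eqref{eq:scheme} satisfies
\[
\KL\big(\mu\,\|\,\mathcal L(Y_T)\big)\le C\big(\beta(\beta+L+T)\,d\,h^2+\beta d\,e^{-2T}+T\epsilon_0^2\big).
\]
\end{thm}

For the lower bound, let $\Lambda\ge1$ be such that at most $\Lambda/h$ steps meet $[T-1,T]$. One can take $\Lambda=2$ for the uniform grid and $\Lambda=Nh$ for every grid with $T\ge1$.

\begin{thm}[Main result: lower bound]\label{thm:low}
Run \eqref{eq:scheme} with exact scores, and suppose $e^{-T}\le h$.
\begin{enumerate}
\item[(i)] For every integer $k\le d$ with $C\Lambda^2T\le k\le c/(h\Lambda^2T^3)$ there is a Gaussian mixture $\mu\in\mathcal P(d,Ck)$ with
\[
\TV\big(\mu,\mathcal L(Y_T)\big)\ge c\min\{1,h\sqrt{dk}/\Lambda\},\qquad \W\big(\mu,\mathcal L(Y_T)\big)\ge c\sqrt{h\,dk/\Lambda}.
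\]
If $k=d$, then also $\mu\in\mathcal Q(d,Cd)$.
\item[(ii)] For every $1\le L\le d$,
\[
\sup_{\mu\in\mathcal P(d,L)}\TV\big(\mu,\mathcal L(Y_T)\big)\ge c\min\Big\{1,\frac{h\sqrt{dL}}{(\Lambda T)^6}\Big\}.
\]
If $L\ge C\Lambda^2T$, the supremum of the $\W$ error is at least $c\sqrt{d\min\{1,hL\}}/(\Lambda T)^6$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:sharp}
Let $1\le L\le d$, $\epsilon\le c$ and $T=C\log(d/\epsilon)$. Consider grids with $Nh\le\mathrm{polylog}(d/\epsilon)$, which include the uniform one. The least number of steps with which EM or DDPM attains TV error $\epsilon$ on all of $\mathcal P(d,L)$ is $\tilde\Theta(\sqrt{dL}/\epsilon)$. For $L=d$ it is $\tilde\Theta(d/\epsilon)$.
\end{cor}

\begin{cor}[Weak log-concavity]\label{cor:weak}
\leavevmode
\begin{enumerate}
\item[(i)] For an $(\alpha,M)$-weakly log-concave target, Theorem \ref{thm:up} holds with $\beta=\max\{1,L_V,\E|X|^2/d\}$ and $L=1+M/\min\{1,\alpha\}^2$.
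\item[(ii)] Let $M\ge C$. Suppose that EM with exact scores and uniform steps satisfies
\[
\W\big(\mu,\mathcal L(Y_T)\big)\le\Gamma\big(\sqrt{Td}\,h+e^{-T}\W(\mu,\gamma^d)\big)
\]
for all $d$, all $\mu\in\mathcal Q(d,M)$, all $T$ and all $h\le e^{-cM}$. Then $\Gamma\ge e^{cM}$.
\end{enumerate}
\end{cor}
The inequality in (ii) is the form proved in \cite{ZPW}. Polynomial constants are available in $\W$ at order $h^{1/2}$. Indeed, if $\Pi$ projects onto the ball of radius $R$, a maximal coupling gives
\[
\W\big(\mu,\mathcal L(\Pi Y_T)\big)\le2R\,\TV\big(\mu,\mathcal L(Y_T)\big)^{1/2}+\big(\E_\mu(|X|-R)_+^2\big)^{1/2}.
\]

\subsection{Main result for the Poisson midpoint method and other noise-driven samplers}
\begin{defn}\label{def:nd}
A \emph{noise-driven sampler} runs for a bounded number of stages. At stage $n$ it may select new evaluation points $(\tau_j,x_j)$. It then chooses scalars $c_{nj}$ and observes
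\[
O_n=\sum_jc_{nj}\,r_{\tau_j}(x_j)+\xi_n ,
\]
with fresh noise $\xi_n\sim\gamma^d$. All choices, and the output, are arbitrary measurable functions of a random seed and the earlier observations. The sampler has \emph{cost} $(N,B)$ if, whatever field is substituted for $r$, the expected number of evaluation points is at most $N$ and $\E\sum_n(\sum_j|c_{nj}|)^2\le B$.
\end{defn}
The definition allows adaptive step sizes, arbitrary evaluation points and arbitrary processing of the iterates. The quantity $B$ is the total signal-to-noise ratio at which scores are used.

\begin{thm}[Linear barrier]\label{thm:barrier}
Let $C\le k\le d$. For every noise-driven sampler of cost $(N,B)$ with $NB\le ck$, there is a Gaussian mixture $\mu\in\mathcal P(d,Ck)\cap\mathcal Q(d,Ck)$ for which its output $Y$ satisfies
\[
\TV(\mu,\mathcal L(Y))\ge1/3,\qquad \W(\mu,\mathcal L(Y))\ge c\sqrt k .
\]
\end{thm}

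\begin{cor}\label{cor:PM}
Let $d\ge C$. With exact scores, TV error below $1/3$ or $\W$ error below $c\sqrt d$ on all of $\mathcal Q(d,Cd)$ requires
\begin{enumerate}
\item[(i)] $N\ge cd/T$ steps of EM or DDPM, on any grid, where $T$ includes the total duration of any Langevin corrector steps;
\item[(ii)] $N\ge cd/(T\log(em))$ steps of PM.
\end{enumerate}
\end{cor}

\section{Technical Overview}\label{sec:over}
\subsection{Capture events}
Our hard target puts half of its mass on $\gamma^k$ and half on small Gaussian clusters centred at random points. Random codebooks were used for lower bounds by Xun and Price \cite{XP}, and the collapse of a trajectory onto one codeword was studied by Biroli, Bonnaire, De Bortoli and M\'ezard \cite{BBDM}. We add the Gaussian background and use codebooks of all sizes $2,4,\dots,2^k$ at once.

A reverse trajectory behaves like a stationary Ornstein--Uhlenbeck process until one codeword gains constant posterior weight and captures it. A capture can happen at any time in an interval of constant length, but it lasts only for a time of order $1/k$. A sampler with far fewer than $k$ evaluations misses it. With small steps, EM still underestimates the capture probability by an amount of order $hk$. Moving that mass a distance $\sqrt k$ costs $k\sqrt h$ in $\W$.

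\subsection{Overview of the proofs}
\paragraph{Upper bound.} As in \cite{LY,JZ}, we compare one step with a probability-flow step followed by forward noising. The error is then the mean squared acceleration of the flow. A Bochner identity, in the spirit of \cite{Ledoux}, reduces it to $\int\E\tr A_t^3\dd t\lesssim Ld$.

\paragraph{Lower bound.} The function $1/\tilde p$ is a bounded martingale along \eqref{eq:rev}, and $1/(2\tilde p)$ is the posterior probability of the background. We expand its bias to first order, in the manner of Talay and Tubaro \cite{TT}. The key observation is that the leading term has a sign: it is a positive multiple of $h\int\E_{\gamma^k}\|A_t\|^2\dd t$. Martingale energy estimates control the remainder for steps almost as large as $1/k$. Taking $d/k$ independent copies gives $h\sqrt{dk}$.

\paragraph{Linear barrier.} Codewords of posterior weight above $\omega$ are seen with probability $O(1/(\omega k))$ per evaluation. The others move the score by $O(\sqrt\omega)$ in $L^2$, which the sampler's own noise hides.

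\section{Conclusion and future work}
EM and DDPM have worst-case complexity $\tilde\Theta(\sqrt{dL}/\epsilon)$, and neither schedules nor Poisson midpoints remove the factor $d$ for general targets. The sharp dependence on $\epsilon$ is proved only for grids whose largest step is within a logarithmic factor of $1/N$, and the logarithms are not optimized. Theorem \ref{thm:barrier} does not constrain samplers that use scores without noise, such as ODE solvers and rejection samplers. The corresponding sharp rates for ODE solvers, and the dependence of PM on $\epsilon$, are not addressed here.

\appendix
\section{Upper bound on the discretization error}
Let $\mathscr L=\Delta-x\cdot\nabla$. Differentiating $\partial_t\tilde p=\mathscr L\tilde p$ gives
\begin{equation}\label{eq:pde}
\begin{gathered}
\partial_t\log\tilde p=\mathscr L\log\tilde p+|r|^2,\qquad \partial_tr=\mathscr Lr-r+2Ar,\\
\partial_tA=\mathscr LA-2A+2A^2+2(r\cdot\nabla)A .
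\end{gathered}
\end{equation}
Let $F=2r-\theta x$ be the part of the drift that \eqref{eq:scheme} freezes. Along \eqref{eq:rev}, It\^o's formula yields (compare \cite{CDS})
\begin{equation}\label{eq:ito}
\dd r=r\dd s+\sqrt2A\dd W,\qquad \dd F=\big(\theta X+2(1-\theta)r\big)\dd s+\sqrt2(2A-\theta I)\dd W .
\end{equation}
The operator $\mathscr A=\mathscr L+r\cdot\nabla=\Delta+\nabla\log p_t\cdot\nabla$ is symmetric in $L^2(p_t)$.

\begin{lem}\label{lem:acc}
Under Assumption \ref{ass:H}, the functions $\mathcal I(t)=\E_{p_t}|r_t|^2$ and $\mathcal J(t)=\E_{p_t}\|A_t\|^2$ satisfy
\[
\mathcal I(t)\le4\beta de^{-2t},\qquad \sup_t\mathcal J(t)+\int_0^\infty\E_{p_t}|r_t-\mathscr Ar_t|^2\dd t\le C\beta(\beta+L)d .
\]
\end{lem}
\begin{proof}
For $t>0$, the derivatives of $\log p_t$ are given by conditional cumulants of the Gaussian noise. They have moments of all orders, which justifies the integrations by parts below.

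We have $\E|\nabla\log p_t|^2=-\E\Delta\log p_t\le\beta d$ and $\E|x|^2\le\beta d$. So $\mathcal I\le4\beta d$ and $\E\tr A\le d$. Each eigenvalue $a$ of $A$ lies in $[-\beta,L+1]$, so $a^2\le(L+1)(a+\beta)+\beta^2$. This bounds $\mathcal J$.

Since $\E\mathscr Ag=0$, we have $\frac{\mathrm d}{\mathrm dt}\E_{p_t}g_t=\E[(\partial_t-\mathscr L-2r\cdot\nabla)g_t]$. Taking $g=|r|^2$ and $g=\|A\|^2$, and using \eqref{eq:pde},
\[
\mathcal I'=-2\mathcal I-2\mathcal J,\qquad \mathcal J'=-2\E\|\nabla A\|^2-4\mathcal J+4\E\tr A^3 .
\]
The first identity gives the decay of $\mathcal I$ and $\int_0^\infty(\mathcal I+\mathcal J)\le2\beta d$. Apply Bochner's formula $\E(\mathscr Ag)^2=\E\|\nabla^2g\|^2+\E[\nabla g^\top(I-A)\nabla g]$ to each coordinate of $r$ and sum:
\[
\E|\mathscr Ar|^2=\E\|\nabla A\|^2+\mathcal J-\E\tr A^3=-\tfrac12\mathcal J'-\mathcal J+\E\tr A^3\le-\tfrac12\mathcal J'+L\mathcal J .
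\]
Integrating in $t$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}]
For each $n$ we construct a Markov kernel that maps $p_{T-t_n}$ to $p_{T-t_{n+1}}$. By the chain rule and data processing, $\KL(\mu\|\mathcal L(Y_T))$ is at most $\KL(p_T\|\gamma^d)$ plus the sum over $n$ of the divergence of this kernel from \eqref{eq:coef}, averaged over $x\sim p_{T-t_n}$. The Gaussian log-Sobolev inequality gives $\KL(p_T\|\gamma^d)\le\mathcal I(T)/2$.

Let $t=T-t_n$, and suppose first that $t>3h$. Define $h'$ by $1-e^{-2h'}=v_n$, so that $h'=h_n+O(h_n^2)$ and $h'\le2h_n$. The flow $\dot x_\tau=r_{t-\tau}(x_\tau)$, $x_0=x$, carries $p_t$ to $p_{t-\tau}$. By \eqref{eq:pde}, $\ddot x_\tau=(r-\mathscr Ar)_{t-\tau}(x_\tau)$. We use the kernel
\[
x\mapsto e^{-h'}x_{h_n+h'}+\sqrt{v_n}\,\xi .
\]
It runs the flow for time $h_n+h'$ and the forward process for time $h'$, so it maps $p_t$ to $p_{t-h_n}$. It is Gaussian with the same variance as \eqref{eq:coef}. Moreover $e^{-h'}=a_n+O(h_n^2)$ and $e^{-h'}(h_n+h')=b_n+O(h_n^2)$. Taylor's formula therefore bounds the averaged divergence by
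\[
C\Big(h_n^3\beta d+h_n^2\int_{t-3h_n}^t\E_{p_\tau}|r_\tau-\mathscr Ar_\tau|^2\dd\tau+h_n\E_{p_t}|\tilde s_t-r_t|^2\Big).
\]
The steps whose interval of integration contains a given $\tau$ have total length at most $4h$. So Lemma \ref{lem:acc} bounds the sum over $n$ as claimed.

The steps with $t\le3h$ have total length at most $3h$. For them we use the transition kernel of \eqref{eq:rev}. Girsanov's inequality, \eqref{eq:ito} and Lemma \ref{lem:acc} bound each divergence by $Ch_n^2\beta(\beta+L)d+Ch_n\E_{p_t}|\tilde s_t-r_t|^2$.
\end{proof}

\section{The hard target}\label{app:target}
Throughout, $k\ge C$. For $j=1,\dots,k$, draw $2^j$ independent points from $\gamma^k$ and give each the weight $2^{-j}/(2k)$. Denote all the points and weights by $(y_i,w_i)_{i\ge1}$. There are fewer than $2^{k+1}$ points, and $\sum_iw_i=1/2$. Put $\sigma_0=1/80$, $\rho_t=e^{-t}\sqrt{1-\sigma_0^2}$, $\sigma_t^2=1-\rho_t^2$, and
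\[
p_t=\tfrac12\gamma^k+\sum_iw_i\,\mathcal N(\rho_ty_i,\sigma_t^2I).
\]
This family is the forward flow of $p_0$. Dropping the index $t$, we have $\tilde p=\frac12+\sum_i\pi_i$, where
\[
\pi_i=w_i\,\mathcal K(x,y_i),\qquad \mathcal K(x,y)=\sigma^{-k}\exp\Big(\frac{|y|^2}2-\frac{|y-\rho x|^2}{2\sigma^2}\Big).
\]
Let $g=\nabla_x\log\mathcal K=\rho(y-\rho x)/\sigma^2$. For every $x$, the measure $\mathcal K(x,y)\gamma^k(\mathrm dy)$ is $\mathcal N(\rho x,\sigma^2I)$. Hence, for $y\sim\gamma^k$,
\begin{equation}\label{eq:K}
\E\mathcal K=1,\qquad \E[\mathcal K|g|^2]=k\rho^2/\sigma^2\le Ck .
\end{equation}
Put $\omega_0=1/(2\tilde p)$, $g_0=0$, and $\omega_i=\pi_i/\tilde p$, $g_i=g(x,y_i)$ for $i\ge1$. Then
\begin{equation}\label{eq:rA}
r=\sum_i\omega_ig_i,\qquad A=\tfrac12\sum_{i,i'\ge0}\omega_i\omega_{i'}(g_i-g_{i'})(g_i-g_{i'})^\top-(1-\omega_0)\frac{\rho^2}{\sigma^2}I .
\end{equation}
Call the codebook \emph{bounded} if $|y_i|\le3\sqrt k$ for all $i$. By the $\chi^2$ tail bound this has probability at least $1-e^{-k}$.

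\begin{lem}[Regularity]\label{lem:reg}
For a bounded codebook, and all $x$ and $t\ge0$,
\[
|r_t|^2\le Cke^{-2t},\qquad \|A_t\|\le Ck,\qquad A_t-I\succeq-\sigma_0^{-2}I .
\]
For $\vartheta\ge0$, every $d$-dimensional product of copies of $p_\vartheta$ and standard Gaussians lies in $\mathcal P(d,Ck)$. Also $p_\vartheta\otimes\gamma^{d-k}\in\mathcal Q(d,Ck)$.
\end{lem}
\begin{proof}
Write $\mathcal K_i=\mathcal K(x,y_i)$. The formula for $\mathcal K$ gives $|g_i|^2\le C\rho^2(k+\log_+(1/\mathcal K_i))$. Also $\omega_i\log_+(1/\mathcal K_i)\le2w_i\mathcal K_i\log_+(1/\mathcal K_i)\le w_i$. So $\sum_i\omega_i|g_i|^2\le C\rho^2k$, and \eqref{eq:rA} gives the three bounds. The second moment of $p_t$ is at most $10k$, and Hessians of products are block diagonal. This proves membership in $\mathcal P(d,Ck)$.

For the last claim, $\nabla V=x-r$. With $\ell=|x-y|$, we have $\langle r(x)-r(y),x-y\rangle\le C\min\{k\ell^2,\sqrt k\,\ell\}$. Now use $\tanh z\ge\frac12\min\{z,1\}$.
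\end{proof}

Let $\vartheta_0=10^{-4}$. For $\vartheta\in[0,\vartheta_0]$, let $S$ be the set of points within $\sqrt k/20$ of some centre $\rho_\vartheta y_i$. Let $S'$ be the set of points farther than $\sqrt k/10$ from every centre.

\begin{lem}[Separation]\label{lem:sep}
The sets $S$ and $S'$ are at distance at least $\sqrt k/20$. We have $\gamma^k(S')\ge1-2\cdot3^{-k}$, and each cluster of $p_\vartheta$ gives $S$ mass at least $1-e^{-k/2}$. For fixed $z$ and a random codebook, $\Pp(z\notin S')\le2\cdot3^{-k}$.
\end{lem}
\begin{proof}
By a volume bound, any ball of radius $a\sqrt k$ has Gaussian measure at most $(a\sqrt e)^k$. For $a\le1/(10\rho_\vartheta)$ this is at most $6^{-k}$. A union bound over the centres gives both statements about $S'$. The statement about $S$ follows from $\sigma_\vartheta\le1/40$ and $\Pp(\chi^2_k>4k)\le e^{-k/2}$.
\end{proof}

\begin{lem}[Hessian energy]\label{lem:energy}
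Some bounded codebook satisfies $\int_{1/4}^{1/2}\E_{\gamma^k}\|A_t\|^2\dd t\ge ck$.
\end{lem}
\begin{proof}
Fix $t\in[1/4,1/2]$ and let $x\sim\gamma^k$ be independent of the codebook. Call $i$ \emph{active} if $1\le\pi_i<2$ and $|g_i|^2\ge k/2$. In group $j$, the first condition reads $2k2^j\le\mathcal K<4k2^j$, and it implies $2^j>\mathcal K/(4k)$. So the expected number of active points is at least
\[
\frac1{4k}\,\E\big[\mathcal K\,\mathbf 1\{4k\le\mathcal K<4k2^k,\ |g|^2\ge k/2\}\big].
\]
Under the law tilted by $\mathcal K$, both $y$ and $(y-\rho x)/\sigma$ are standard Gaussian. Thus $\log_2\mathcal K$ has mean $k\log_2(1/\sigma)\in[0.3k,0.7k]$, and $|g|^2$ has mean $k\rho^2/\sigma^2\ge0.55k$. Both have variance $O(k)$. By Chebyshev's inequality, the display is at least $1/(8k)$.

Given $x$ and $y_i$, the variable $\tilde p-\pi_i$ has mean at most $1$, so it is at most $8$ with probability at least $7/8$. When $\tilde p\le10$ there are at most ten active points. Hence, with probability at least $c/k$, we have $\tilde p\le10$ and some $i$ is active. In that case $\omega_0\omega_i\ge1/200$, and \eqref{eq:rA} gives
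\[
A\succeq\omega_0\omega_i\,g_ig_i^\top-CI,\qquad\text{so}\qquad\|A\|\ge ck .
\]
Discarding unbounded codebooks costs probability $e^{-k}$. So $\E[\mathbf 1_{\rm bounded}\|A_t\|^2]\ge ck$. Integrate in $t$ and choose a codebook that is at least as good as the average.
\end{proof}

\section{Lower bound on the discretization error}
This appendix proves Theorem \ref{thm:low}. Fix the codebook of Lemma \ref{lem:energy}. In Steps I--IV the target is $p_\vartheta$ on $\R^k$, with $\vartheta\in[0,\vartheta_0]$. We let $X$ be its exact reverse process and evaluate all fields at $(\vartheta+T-s,X_s)$. Note that $T\ge\log10$.

\paragraph{Step I: the test martingale.}
Put $u=1/\tilde p\in(0,2]$ and $G=\nabla u=-ur$. Then $|G|\le C\sqrt k$, $\nabla^2u=u(rr^\top-A)$ and $\E u_s=1$. By \eqref{eq:pde} and \eqref{eq:ito},
\[
\dd u=\sqrt2\,G\cdot\mathrm dW,\qquad \dd G=(I-2A)G\dd s+\sqrt2\,\nabla^2u\dd W .
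\]
For $s\in[t_n,t_{n+1})$ write $\underline s=t_n$ and $\delta_s=F_{\underline s}-F_s$. Within each step, the product rule gives
\begin{equation}\label{eq:prod}
\dd(\delta\cdot G)=\big(\Psi+\delta\cdot(I-2A)G\big)\dd s+\mathrm d(\text{martingale}),
\end{equation}
where
\begin{align*}
\Psi&=-\big(\theta x+2(1-\theta)r\big)\cdot G-2\tr\big((2A-\theta I)\nabla^2u\big)\\
&=u\big[4\|A\|^2-4r^\top Ar+2|r|^2+\theta(x\cdot r-2\tr A)\big].
\end{align*}

\paragraph{Step II: moment bounds.}
Let $\eta=hkT$, which is small by hypothesis, and put
\[
\mathcal E=\int_0^T|\delta|^2\dd s,\qquad \mathcal V=\int_0^T\big(\|A\|^2+k|G|^2+|X|^2+k\big)\dd s .
\]
We have $u|r^\top Ar|\le\|A\|^2+Ck|G|^2$ and $|\tr A|\le k+\|A\|^2$. Hence $\int_0^T|\Psi|\dd s\le C\mathcal V$. We claim that
\begin{equation}\label{eq:mom}
\|\mathcal V\|_{L^2}\le CkT,\qquad \E e^{c\mathcal E/\eta}\le C .
\end{equation}

We use Khasminskii's lemma: if $f\ge0$ is adapted and $\E[\int_s^Tf\,|\,\mathcal F_s]\le a$ for all $s$, then $\E(\int_0^Tf)^l\le l!\,a^l$ for every $l$. The drift of $|r|^2$ is $2|r|^2+2\|A\|^2$, and the drift of $u^2$ is $2|G|^2$. Both processes are bounded, so
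\begin{equation}\label{eq:bmo}
\E\Big[\int_s^T\big(|r|^2+\|A\|^2+k|G|^2\big)\,\Big|\,\mathcal F_s\Big]\le Ck .
\end{equation}
Also $|X_s|$ is stochastically dominated by $3\sqrt k+|\xi|$, where $\xi\sim\gamma^k$. These two facts give the bound on $\mathcal V$.

For $\mathcal E$, use $|\delta_s|^2\le8|r_s-r_{\underline s}|^2+8|X_s-X_{\underline s}|^2$. For $f=|r_s-r_{\underline s}|^2$, the hypothesis of Khasminskii's lemma holds with $a=Chk$. Indeed, the current step contributes at most $Chk$ because $|r|^2\le Ck$, and the later steps contribute at most $Chk$ by \eqref{eq:ito} and \eqref{eq:bmo}. Next, $X_{\underline s}$ is obtained from $X_s$ by running the forward process for a time at most $h$. So $|X_s-X_{\underline s}|^2\le2h^2|X_s|^2+4h|\xi|^2$ for a standard Gaussian $\xi$, and $\E\exp(c|X_s-X_{\underline s}|^2/(hk))\le C$. Jensen's inequality in $s$ and Cauchy--Schwarz complete the proof of \eqref{eq:mom}.

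Define
\[
Z_s=\exp\Big(\tfrac1{\sqrt2}\int_0^s\delta\cdot\mathrm dW-\tfrac14\int_0^s|\delta|^2\Big).
\]
By \eqref{eq:mom}, Novikov's condition holds, and $\E Z_T^2\le(\E e^{3\mathcal E})^{1/2}\le1+C\eta$. Doob's inequality gives
\begin{equation}\label{eq:Z}
\big\|\sup_s|Z_s-1|\big\|_{L^2}\le C\sqrt\eta .
\end{equation}
By Girsanov's theorem, under the measure with density $Z_T$ the process $X$ is the scheme \eqref{eq:scheme} started from $p_{\vartheta+T}$.

\paragraph{Step III: the first-order term.}
The covariation of $Z$ and $u$ gives
\[
\E[Z_Tu_T]-1=\E\int_0^TZ_s\,\delta_s\cdot G_s\dd s .
\]
Define $\varpi(T-s)=t_{n+1}-s$ for $s\in[t_n,t_{n+1})$, and $\varpi=0$ outside $(0,T]$. We make three replacements.

First replace $Z_s$ by $Z_{\underline s}$. Martingale increments are orthogonal, so $\E\int(Z_s-Z_{\underline s})^2\dd s\le h\,\E(Z_T-1)^2$. The error is thus at most $C\sqrt k\sqrt{h\eta}\sqrt{\E\mathcal E}\le C\sqrt{hk}\,\eta$. Since $\delta$ vanishes at grid times, \eqref{eq:prod} and Fubini's theorem turn the resulting expression into
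\[
\E\int_0^T\varpi(T-s)\,Z_{\underline s}\big(\Psi+\delta\cdot(I-2A)G\big)\dd s .
\]
Second, drop the last summand. The error is at most $Ch\sqrt k\,\E[\sup_sZ_s\,\mathcal E^{1/2}\mathcal V^{1/2}]\le Chk\sqrt{\eta T}$. Third, replace $Z_{\underline s}$ by $1$. By \eqref{eq:mom} and \eqref{eq:Z}, the error is at most $ChkT\sqrt\eta$. With $\kappa(t)=\E_{p_t}\Psi_t$, we obtain
\begin{equation}\label{eq:first}
\Big|\E[Z_Tu_T]-1-\int\varpi(t-\vartheta)\kappa(t)\dd t\Big|\le Chk\sqrt{hkT^3}.
\end{equation}

\paragraph{Step IV: its sign.}
Write $\E_\gamma$ for expectation under $\gamma^k$, and let $D(t)=\E_\gamma|r_t|^2$. By \eqref{eq:pde} and Gaussian integration by parts,
\[
D=\frac{\mathrm d}{\mathrm dt}\E_\gamma\log\tilde p_t,\qquad D'=-2\E_\gamma\|A\|^2-2D+4\E_\gamma[r^\top Ar],\qquad \E_\gamma\tr A=\E_\gamma[x\cdot r].
\]
Since $-\log2\le\E_\gamma\log\tilde p_t\le0$, the first identity gives $\int_0^\infty D\le\log2$. Since $up_t=\gamma^k$, the other two give the key formula
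\begin{equation}\label{eq:key}
\kappa=2\,\E_\gamma\|A\|^2-D'-\theta\,\E_\gamma[x\cdot r].
\end{equation}

Now average \eqref{eq:first} over $\vartheta\in[0,\vartheta_0]$. The weight becomes $\bar\varpi(t)=\vartheta_0^{-1}\int_{t-\vartheta_0}^t\varpi$. This function takes values in $[0,h]$, is $Ch$-Lipschitz, and vanishes outside $(0,T+\vartheta_0)$. For $t\in[1/4,1/2]$, the grid cuts $[t-\vartheta_0,t]$ into at most $\Lambda/h$ pieces. A piece of length $\ell$ contributes at least $\ell^2/2$ to the integral of $\varpi$. So $\bar\varpi(t)\ge ch/\Lambda$ there, by Cauchy--Schwarz.

Integration by parts gives $|\int\bar\varpi D'|\le Ch\int D\le Ch$. Also $|\E_\gamma[x\cdot r]|\le\sqrt{kD}$. Therefore \eqref{eq:key} and Lemma \ref{lem:energy} give
\[
\int\bar\varpi\,\kappa\dd t\ge\frac{chk}\Lambda-Ch\sqrt{kT}.
\]
The hypotheses $k\ge C\Lambda^2T$ and $hk\Lambda^2T^3\le c$ make this error, and the one in \eqref{eq:first}, small compared with $hk/\Lambda$. So for some $\vartheta$, which we now fix,
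\[
\E[Z_Tu_T]\ge1+chk/\Lambda .
\]

Let $q$ be the output law of the scheme started from $\gamma^k$. By Pinsker's inequality, the log-Sobolev inequality and Lemma \ref{lem:reg}, $\TV(p_{\vartheta+T},\gamma^k)\le C\sqrt k\,e^{-T}\le Ch\sqrt k$. This too is small compared with $hk/\Lambda$. Hence $\phi=1/(2\tilde p_\vartheta)\in[0,1]$ satisfies
\begin{equation}\label{eq:bias}
\E_{p_\vartheta}\phi=\tfrac12,\qquad \E_q\phi\ge\tfrac12+chk/\Lambda .
\end{equation}

\paragraph{Step V: proof of (i).}
Let $\mu$ be the product of $l=\lfloor d/k\rfloor$ copies of $p_\vartheta$, completed by standard Gaussian coordinates. Its membership in the stated classes is Lemma \ref{lem:reg}. The scheme acts independently on the blocks.

In each block, toss a coin whose bias is the value of $\phi$. By \eqref{eq:bias}, the TV error is at least the distance between $\mathrm{Bin}(l,\frac12)$ and $\mathrm{Bin}(l,\frac12+\Delta)$, for some $\Delta\ge chk/\Lambda$. The derivative of $\Pp(\mathrm{Bin}(l,a)>l/2)$ in $a$ is nonnegative, and is at least $c\sqrt l$ when $|a-\frac12|\le1/(4\sqrt l)$. So this distance is at least $c\min\{1,\sqrt l\Delta\}$, as claimed.

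For $\W$, note that $\phi$ is the posterior probability of the component $\gamma^k$. Conditional Jensen and Lemma \ref{lem:sep} give $\E_{p_\vartheta}|\phi-\mathbf 1_{S'}|\le e^{-ck}$. By Cauchy--Schwarz with $Z_T$, and the initialization bound,
\[
\E_q|\phi-\mathbf 1_{S'}|\le Ce^{-ck}+Ch\sqrt k .
\]
Here $e^{-ck}\le e^{-T}\le h$. So \eqref{eq:bias} yields $q(S')\ge\frac12+chk/\Lambda$, while $p_\vartheta(S)\ge\frac12-h$. Every coupling therefore moves mass $chk/\Lambda$ from $S$ to $S'$, and $\W^2(p_\vartheta,q)\ge chk^2/\Lambda$. Squared distances add over the blocks.

\paragraph{Step VI: proof of (ii).}
First consider $\mu=\gamma^d$, for which $r=0$. In \eqref{eq:coef}, we have $a_n^2+v_n-1\ge h_n^2$ and $a_n^2\ge e^{-3h_n}$. So the output is $\mathcal N(0,vI)$ with
\[
v-1\ge e^{-3}\sum_{t_n\ge T-1}h_n^2\ge ch/\Lambda .
\]
The $\W$ error is at least $ch\sqrt d/\Lambda$. By \cite{DMR}, $\TV(\gamma^d,\mathcal N(0,vI))\ge c\min\{1,(v-1)\sqrt d\}$, so the TV error is at least $c\min\{1,h\sqrt d/\Lambda\}$.

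Let $P=\Lambda T$ and $k=\lfloor c\min\{L,1/(h\Lambda^2T^3)\}\rfloor$. Suppose $k\ge C\Lambda^2T$, so that (i) applies. If the minimum is $L$, both claims follow at once. Otherwise the $\W$ error is at least $c\sqrt{d/P^3}$, and the TV error is at least
\[
c\min\{1,\sqrt{hd}/P^2\}\ge c\min\{1,hd/P^4\}\ge c\min\{1,h\sqrt{dL}/P^4\}.
\]

If $k<C\Lambda^2T$, then $L\le C\Lambda^2T$ or $1/h\le CP^4$, and we use $\gamma^d$. In the first case the TV claim is immediate and the $\W$ claim is not being made. In the second case the $\W$ error is at least $c\sqrt d/P^5$. Moreover, either $h\sqrt d\ge\Lambda$ or $\sqrt L\le\sqrt d\le CP^5$, and each alternative gives the TV claim. \qed

\section{Proof of Theorem \ref{thm:barrier}}
Take $\mu=p_0\otimes\gamma^{d-k}$, with the random codebook of Appendix \ref{app:target}. The field $r$ depends only on the first $k$ coordinates and vanishes in the others. Fix $\omega>0$, and define at each $(t,x)$
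\[
U=\tfrac12+\sum_i\pi_i\mathbf 1\{\pi_i\le\omega\},\qquad V=\sum_i\pi_ig_i\mathbf 1\{\pi_i\le\omega\},\qquad r^\flat=\frac VU,\qquad \bar r=\frac{\E V}{\E U}.
\]
Expectations here are over the codebook, so the field $\bar r$ does not depend on it.

\paragraph{Step I: estimates at a fixed point.}
We have $r^\flat=r$ unless some $\pi_i$ exceeds $\omega$. By \eqref{eq:K}, this has probability at most
\begin{equation}\label{eq:heavy}
\E\sum_j2^j\,\mathbf 1\Big\{2^j<\frac{\mathcal K}{2k\omega}\Big\}\le\frac1{k\omega}.
\end{equation}
Let $z_j=2^{-j}\mathcal K/(2k)$, so that $\sum_jz_j\mathbf 1\{z_j\le\omega\}\le2\omega$. By independence and \eqref{eq:K},
\[
k\operatorname{Var}U+\E|V-\E V|^2\le\frac1{2k}\,\E\Big[\mathcal K\,(k+|g|^2)\sum_jz_j\mathbf 1\{z_j\le\omega\}\Big]\le C\omega .
\]
Also $U\ge1/2$ and $|\E V|\le C\sqrt k$. Hence $|r^\flat-\bar r|\le2|V-\E V|+C\sqrt k\,|U-\E U|$, and
\begin{equation}\label{eq:light}
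\E|r^\flat-\bar r|^2\le C\omega\qquad\text{for every }(t,x).
\end{equation}

\paragraph{Step II: comparison of three runs.}
Let $\Pp$, $\Pp^\flat$ and $\bar\Pp$ be the joint laws of the codebook and the run, when the sampler is given $r$, $r^\flat$ and $\bar r$ respectively. Under $\bar\Pp$ the run is independent of the codebook. The chain rule for Gaussian observations, Minkowski's inequality and \eqref{eq:light} give
\[
\KL(\bar\Pp\,\|\,\Pp^\flat)=\tfrac12\,\bar\E\sum_n\Big|\sum_jc_{nj}(r^\flat-\bar r)(\tau_j,x_j)\Big|^2\le C\omega B .
\]
Let $H$ be the event that some $\pi_i$ exceeds $\omega$ at an evaluation point. Let $E$ be the event that the first $k$ coordinates of the output lie outside $S'$, taken with $\vartheta=0$. Driven by the same noise, the runs with $r$ and $r^\flat$ agree until $H$ occurs. Pinsker's inequality, \eqref{eq:heavy} and Lemma \ref{lem:sep} give
\[
\Pp(E)\le\Pp^\flat(E\cup H)\le2\cdot3^{-k}+\frac N{k\omega}+C\sqrt{\omega B}.
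\]
Choose $\omega=(N/k)^{2/3}B^{-1/3}$. Then $\Pp(E)\le2\cdot3^{-k}+C(NB/k)^{1/3}\le1/20$.

So for some bounded codebook the output lies in $S'$ with probability at least $0.9$, whereas $\mu$ gives $S$ mass at least $0.49$. Every coupling moves mass at least $0.39$ over a distance $\sqrt k/20$. This gives both bounds, and Lemma \ref{lem:reg} gives the membership of $\mu$. \qed

\section{Proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{cor:sharp}]
For the upper bound, apply Theorem \ref{thm:up} and Pinsker's inequality on the uniform grid. For the lower bound, note that $N\ge T/h$. If $h<e^{-T}$, this already gives $N\ge d/\epsilon$. Otherwise apply Theorem \ref{thm:low}(ii) with $\Lambda=Nh$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weak}]
(i) Weak log-concavity propagates along the forward flow \cite{GSO}. In the form of \cite[Proposition A.1]{ZPW}, this gives
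\[
\nabla^2\log p_t\preceq\frac{Me^{-2t}}{(\alpha+(1-\alpha)e^{-2t})^2}\,I\preceq\frac M{\min\{1,\alpha\}^2}\,I .
\]
The function $e^{L_V|x|^2/2}p_0$ is log-convex, and Gaussian averages of log-convex functions are log-convex. Hence $\nabla^2\log p_t\succeq-(e^{-2t}/L_V+1-e^{-2t})^{-1}I\succeq-\max\{1,L_V\}I$.

(ii) Take $d=k=\lfloor c_1M\rfloor$, $T=\lfloor c_2k\rfloor$ and $h=1/\lceil e^{T/2}\rceil$, with small constants $c_1,c_2$. For large $M$, Theorem \ref{thm:low}(i) applies with $\Lambda=2$. It gives $\mu\in\mathcal Q(d,M)$ with error at least $ck\sqrt h$. The assumed bound is at most $C\Gamma kh$. So $\Gamma\ge c/\sqrt h\ge e^{cM}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:PM}]
We bound the cost and apply Theorem \ref{thm:barrier} with $k=d$.

(i) A step of \eqref{eq:coef} is determined by the observation $(b_n/\sqrt{v_n})\,r+\xi_n$, and $b_n^2/v_n\le2h_n$ for steps of any size. A Langevin corrector step of length $h_n$ contributes $h_n/2$. So $B\le2T$.

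(ii) The variables $\zeta_i$ are part of the seed. In a given step, let $i_1<\dots<i_l$ be the indices with $\zeta_i=1$. If $l=0$, the step is an EM step. Otherwise, generate $\tilde Y_{i_1},\dots,\tilde Y_{i_l}$ in order. Their increments have independent noises and involve only the score at $Y_{t_n}$, so together they contribute at most $2h$ to $B$.

The final increment $Y_{t_{n+1}}-\tilde Y_{i_l}$ has fresh noise of variance $2h(m-i_l)/m$. Its score coefficients have total size at most $2h(1+2l)$. So its expected contribution is at most
\[
\E\Big[2h(1+2l)^2\sum_{i<m}\frac{\zeta_i\,m}{m-i}\Big]\le Ch\log(em).
\]
Each step uses two evaluations on average. Hence PM has cost $(2N,\,CT\log(em))$.
\end{proof}
\end{document}
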